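\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[margin=1.1in]{geometry}

\newcommand{\prob}{\mathbb{P}}
\newcommand{\expe}{\mathbb{E}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\fil}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\adset}{\mathcal{T}_{\alpha}}
\newcommand{\ms}{\mathcal{M}_{\mathrm{s}}}
\newcommand{\uti}{\mathrm{U}}
\newcommand{\ind}{\mathbf{1}}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{A Short Proof of Uniform Optimality for Compound Sequential Change-point Detection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the monitoring of parallel data streams that change at separate times and can be switched off but never restarted. Under an i.i.d.\ Bayesian model, Chen and Li proved that a myopic procedure maximizes the expected stream utilization at every time, among all procedures that control the local false non-discovery rate. Their proof combines an induction over switching procedures with monotone couplings on a partially ordered space of vectors of varying length. We give a short, self-contained proof that needs neither. It consists of a single induction on time, applied to all symmetric nonincreasing functions of the posterior probabilities at once. The same induction gives their results on other performance measures and on switching, and it covers general priors and time-varying densities.
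\end{abstract}

\section{Introduction}

A sequential change-point procedure watches data as they arrive and tries to react soon after their distribution shifts. The theory for one stream goes back to \citet{page} and, in its Bayesian form, to \citet{shiryaev}. Much recent work concerns many streams observed together; see \citet{halme} for a review.

This paper concerns streams that change at separate times, where a stream declared to have changed is removed for good. Examples are the channels of a cognitive radio system \citep{czp} and the items of an educational test, which are retired when they leak \citep{cll}. \citet{cl} proposed to bound the local false non-discovery rate (LFNR), the posterior mean of the fraction of changed streams among those kept, and to collect as many observations as this bound allows. Their main theorem says that, for i.i.d.\ streams with geometric change points, it is optimal at every horizon to keep at each step the longest admissible list of least suspicious streams.

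Their proof sorts the posterior probabilities of the active streams into a vector of random length. It shows that these vectors lie in a partially ordered Polish space and, under the myopic rule, form a stochastically monotone Markov chain. Versions of the theorem of \citet{strassen} then provide two couplings, which feed an induction over procedures that switch to the myopic rule at different times. The argument rests on fourteen supporting lemmas. \citet{lcl} later treated more general priors, risks and utilities, again by comparing stochastic processes of varying dimension on a non-Euclidean space. We know of no proof along other lines. We make two contributions.

First, we prove the theorem of \citet{cl} in full from three elementary lemmas and one chain of inequalities. The main observation is that two runs of the myopic rule never have to be compared. For a symmetric nonincreasing function of the posterior probabilities, the myopic choice attains the maximum over all admissible sets. This maximum is again symmetric and nonincreasing, because lowering a posterior probability can only make more sets admissible. An induction over all such functions therefore compares an arbitrary procedure directly with the myopic one. We use no coupling, no switching procedure and no Markov property of a controlled process.

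Second, we show that the same induction gives the other non-asymptotic optimality theorems of \citet{cl}, together with an extension to general i.i.d.\ priors and other risks. Extensions of this kind were first obtained by \citet{lcl}. Our contribution is the proof.

The tools themselves are classical. Carrying a cone of monotone functions through a transition operator is the method of \citet{daley}. Its use in dynamic programming, including the monotonicity of a maximum over nested feasible sets, is described by \citet[Chapter~4]{stokey} and \citet{smith}. Monotonicity of the Bayesian update is familiar from partially observed decision processes \citep{albright,lovejoy}, and \citet{ahmad} use induction on value functions to prove a greedy rule optimal for a different problem with identical channels. Remark~\ref{rem:credit} lists the steps that we share with \citet{cl}. No result from these works is assumed below.

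\section{Compound Sequential Change-point Detection}

\subsection{Bayesian Change-point Model}

There are $K$ streams. Stream $k$ has an unobserved change point $\tau_k$ and produces observations $X_{k,1},X_{k,2},\dots$. In model $\ms$ of \citet{cl}, the change points are independent with
\[
\prob(\tau_k=m)=\theta(1-\theta)^m,\qquad m=0,1,\dots,
\]
where $\theta\in(0,1)$. Conditionally on the change points, all observations are independent, and $X_{k,t}$ has density $p$ if $t\le\tau_k$ and density $q$ if $t>\tau_k$, with respect to a $\sigma$-finite measure $\mu$. Nothing else is assumed about $p$ and $q$. In particular, their supports may differ.

\subsection{Procedures and the Local False Non-discovery Rate}

A procedure $\TT$ is a sequence of random sets $\{1,\dots,K\}=S_1\supset S_2\supset\cdots$, where $S_t$ lists the streams observed at time $t$. Each $S_{t+1}$ must be measurable with respect to
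\[
\fil_t=\sigma(S_s,\ X_{k,s}: k\in S_s,\ s\le t).
\]
With $W_{k,t}=\prob(\tau_k<t\mid\fil_t)$, the risk of choosing $S_{t+1}$ is
\[
\mathrm{LFNR}_{t+1}(\TT)
=\expe\left\{\frac{\sum_{k\in S_{t+1}}\ind(\tau_k<t)}{|S_{t+1}|\vee1}\,\middle|\,\fil_t\right\}
=\frac{\sum_{k\in S_{t+1}}W_{k,t}}{|S_{t+1}|\vee1}.
\]
For $\alpha\in(0,1]$, let $\adset$ be the class of procedures with $\mathrm{LFNR}_{t+1}\le\alpha$ a.s.\ for every $t\ge1$.

\subsection{Optimality Criterion}

The stream utilization up to time $t$ is $\uti_t(\TT)=\sum_{s=1}^t|S_s|$.

\begin{definition}[Uniform optimality]
A procedure $\TT'\in\adset$ is uniformly optimal in $\adset$ if $\expe\,\uti_t(\TT)\le\expe\,\uti_t(\TT')$ for every $\TT\in\adset$ and every $t\ge1$.
\end{definition}

\section{The Myopic Procedure}

\subsection{State Vector and Feasible Sets}

We give a deactivated stream the value $\infty$, so that the dimension of the state never changes. Let $D=[0,1]\cup\{\infty\}$ with its usual order. For $z\in D^K$ and $S\subset\{1,\dots,K\}$, let $z[S]$ be the vector that agrees with $z$ on $S$ and equals $\infty$ elsewhere. The state of a procedure at time $t$ is
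\[
Z_t=(W_{1,t},\dots,W_{K,t})[S_t].
\]
Call $S$ \emph{feasible} for $z$ if
\[
\sum_{k\in S}z_k\le\alpha|S|.
\]
The empty set is always feasible, and a feasible set contains no $k$ with $z_k=\infty$. A procedure belongs to $\adset$ exactly when $S_{t+1}$ is a.s.\ feasible for $Z_t$ for every $t$.

\subsection{One-step Update Rule}

Given $z$, list the indices as $k_1,\dots,k_K$ so that $z_{k_1}\le\dots\le z_{k_K}$, breaking ties by index. Let $G(z)=\{k_1,\dots,k_n\}$, where $n\ge0$ is the largest number for which this set is feasible. The myopic procedure $\TT^*$ is defined by
\[
S^*_{t+1}=G(Z^*_t),\qquad t\ge1,
\]
where a star marks quantities that belong to $\TT^*$. This is Algorithm~2 of \citet{cl}, and $G$ is a sequential use of the thresholding rule of \citet{suncai}. Since $G(z)$ is feasible for $z$, we have $\TT^*\in\adset$.

\section{Theoretical Results}

The following is the main theorem of \citet{cl}, their Theorem~1.

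\begin{theorem}\label{thm:main}
Under model $\ms$, for every $K\ge1$ and $\alpha\in(0,1]$, the procedure $\TT^*$ is uniformly optimal in $\adset$.
\end{theorem}

Theorem~\ref{thm:main} cannot serve as its own induction hypothesis, since the number of streams active now does not determine how many can be kept later. We therefore prove more. Let $\CC$ be the class of bounded Borel functions $f:D^K\to\mathbb{R}$ that are invariant under permutations of the coordinates and nonincreasing in each coordinate. Such a function ignores the labels of the streams, prefers a smaller posterior probability to a larger one, and prefers an active stream to a deactivated one.

\begin{theorem}\label{thm:compare}
Under model $\ms$, for every $\TT\in\adset$ and $t\ge1$,
\begin{equation}\label{eq:claim}
\expe f(Z_t)\le\expe f(Z^*_t)\qquad\text{for all } f\in\CC.
\end{equation}
\end{theorem}

Theorem~\ref{thm:main} follows by taking $f$ to be the number of finite coordinates. The complete proof of both theorems is in Appendix~\ref{app:main}.

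\section{Additional Theoretical Results}

\citet{cl} also consider the number of detections, $\mathrm{CD}_t(\TT)=K-|S_t|$, and the number of pre-change observations, $\mathrm{RL}_t(\TT)=\sum_{s=1}^t\sum_{k\in S_s}\ind(\tau_k\ge s)$. They further study a late switch to the myopic rule. For $r\ge1$, let $\TT^{(r)}$ use the same sets $S_1,\dots,S_r$ as $\TT$ and the rule $G$ afterwards, and denote its state by $Z_t^{(r)}$. A switch at time $0$ or $1$ gives $\TT^*$. The next result, together with Theorem~\ref{thm:compare}, contains their Theorems~4, 5 and~6.

\begin{theorem}\label{thm:more}
Under model $\ms$, the following hold for every $\TT\in\adset$ and $r,t\ge1$.
\begin{enumerate}
\item $\expe\,\mathrm{RL}_t(\TT)\le\expe\,\mathrm{RL}_t(\TT^*)$ and $\expe\,\mathrm{CD}_t(\TT)\ge\expe\,\mathrm{CD}_t(\TT^*)$.
\item If $t\ge r$ and $f\in\CC$, then $\expe\{f(Z_t)\mid\fil_r\}\le\expe\{f(Z^{(r)}_t)\mid\fil_r\}$ a.s.
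\item $\TT^{(r)}\in\adset$, and
$\expe\,\uti_t(\TT)\le\expe\,\uti_t(\TT^{(r+1)})\le\expe\,\uti_t(\TT^{(r)})\le\expe\,\uti_t(\TT^*)$.
\end{enumerate}
\end{theorem}

Neither the geometric prior nor the particular form of the LFNR is needed. For each $t$, let $\rho_t:D^K\to\mathbb{R}$ be a permutation-invariant Borel function that does not increase when a finite coordinate is lowered, with $\rho_t(\infty,\dots,\infty)\le\alpha$. The LFNR is one example. Another is the local family-wise error rate of \citet{lcl}, for which $\rho_t(z)=1-\prod_{k:z_k<\infty}(1-z_k)$.

\begin{theorem}\label{thm:general}
Let the change points be i.i.d.\ with any distribution on $\{0,1,\dots\}\cup\{\infty\}$, and let the densities $p_t,q_t$ of $X_{k,t}$ depend on $t$ but not on $k$. Call $S$ feasible for $z$ at time $t$ if $z_k<\infty$ for all $k\in S$ and $\rho_t(z[S])\le\alpha$, and define $\adset$, $G$ and $\TT^*$ from this notion. Then Theorems~\ref{thm:main}--\ref{thm:more} remain true.
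\end{theorem}

\section{Discussions}

The myopic procedure is optimal because observing and selecting both preserve the class $\CC$, and because one selection rule is best for every member of $\CC$. The proof also shows where the result stops.

First, if the streams have different laws, observing need not preserve symmetry. Example~3 of \citet{cl} shows that a uniformly optimal procedure may then fail to exist.

Second, if the risk is computed from the discarded streams, as the local false discovery rate is, then lowering a posterior probability can make a feasible set infeasible. Our argument does not cover such risks.

\appendix

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:compare}}\label{app:main}

\subsection{Notations and Supporting Lemmas}

For $w\in[0,1]$, put
\[
\delta_w=\theta+(1-\theta)w,\qquad
m_w=\delta_wq+(1-\delta_w)p,\qquad
\varphi_w=\frac{\delta_wq}{m_w},
\]
with $\varphi_w(x)=\delta_w$ wherever $m_w(x)=0$. Here $m_w$ is the predictive density for a stream with posterior probability $w$, and $\varphi_w$ is the update of \citet{shiryaev}. For a deactivated stream, put $\delta_\infty=1$, $m_\infty=q$ and $\varphi_\infty\equiv\infty$. For bounded Borel $f$ on $D^K$, define
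\begin{align*}
Pf(z)&=\int f\big(\varphi_{z_1}(x_1),\dots,\varphi_{z_K}(x_K)\big)\prod_{k=1}^K m_{z_k}(x_k)\,\mu(dx_k),\\
Mf(z)&=\max\{f(z[S]): S\text{ is feasible for }z\}.
\end{align*}
Thus $P$ averages over one round of observations, and $M$ makes the best feasible selection.

\begin{lemma}\label{lem:bayes}
For every procedure, $t\ge1$ and bounded Borel $f$, we have $\expe\{f(Z_{t+1})\mid\fil_t\}=Pf(Z_t[S_{t+1}])$ a.s.
\end{lemma}

\begin{lemma}\label{lem:P}
If $f\in\CC$, then $Pf\in\CC$.
\end{lemma}

\begin{lemma}\label{lem:M}
If $f\in\CC$, then $Mf\in\CC$ and $Mf(z)=f(z[G(z)])$ for all $z$.
\end{lemma}

\subsection{Proof of the Theorems}

\begin{proof}[Proof of Theorem~\ref{thm:compare}]
All procedures have the same $Z_1$, so \eqref{eq:claim} holds for $t=1$. Assume that it holds for some $t$, and let $f\in\CC$. By Lemmas~\ref{lem:P} and~\ref{lem:M}, both $Pf$ and $MPf$ belong to $\CC$. Hence
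\begin{equation}\label{eq:chain}
\begin{aligned}
\expe f(Z_{t+1})
&=\expe\,Pf(Z_t[S_{t+1}]) &&\text{(Lemma~\ref{lem:bayes})}\\
&\le\expe\,MPf(Z_t) &&\text{($S_{t+1}$ is feasible for $Z_t$)}\\
&\le\expe\,MPf(Z^*_t) &&\text{(induction hypothesis for $MPf$)}\\
&=\expe\,Pf(Z^*_t[S^*_{t+1}]) &&\text{(Lemma~\ref{lem:M} for $Pf$)}\\
&=\expe f(Z^*_{t+1}) &&\text{(Lemma~\ref{lem:bayes}).}
\end{aligned}
\end{equation}
This is \eqref{eq:claim} for $t+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The function $N(z)=|\{k:z_k<\infty\}|$ belongs to $\CC$, and $N(Z_s)=|S_s|$. So $\expe|S_s|\le\expe|S^*_s|$ for every $\TT\in\adset$ and every $s$. Sum over $s\le t$.
\end{proof}

\subsection{Proof of Supporting Lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:bayes}]
Let $\HH_t\supset\fil_t$ be generated by all $X_{k,s}$ with $s\le t$, observed or not, and let $V_{k,t}=\prob(\tau_k<t\mid\HH_t)$. The streams are independent, so $V_{k,t}$ is a function of $X_{k,1},\dots,X_{k,t}$. Given $\tau_k\ge t$, these observations are independent of $\tau_k$, whence
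\[
\prob(\tau_k\le t\mid\HH_t)=V_{k,t}+\theta(1-V_{k,t})=\delta_{V_{k,t}}.
\]
Therefore, given $\HH_t$, the $X_{k,t+1}$ are independent with densities $m_{V_{k,t}}$, and Bayes' formula gives $V_{k,t+1}=\varphi_{V_{k,t}}(X_{k,t+1})$ a.s.

A stream in $S_t$ has been observed at all times up to $t$. So $\ind(k\in S_t)V_{k,t}$ is $\fil_t$-measurable, and the tower property gives $W_{k,t}=V_{k,t}$ a.s.\ on $\{k\in S_t\}$, for every $t$. With $Y=Z_t[S_{t+1}]$, the $k$th coordinate of $Z_{t+1}$ is thus $\varphi_{Y_k}(X_{k,t+1})$. For $k\in S_{t+1}$, the conditional density of $X_{k,t+1}$ is $m_{Y_k}$. For other $k$ the density is immaterial, as $\varphi_\infty$ is constant. Hence $\expe\{f(Z_{t+1})\mid\HH_t\}=Pf(Y)$, and this is $\fil_t$-measurable.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:P}]
By Fubini's theorem, $Pf$ is bounded, Borel and symmetric. Fix $z_2,\dots,z_K$ and integrate out $x_2,\dots,x_K$. This gives $Pf(w,z_2,\dots,z_K)=\int g(\varphi_w)m_w\,d\mu$, where $g$ is bounded and nonincreasing on $D$. Let $v<w$ in $D$. Then $\delta_v\le\delta_w$, $\varphi_v\le\varphi_w$ and $m_w=m_v+(\delta_w-\delta_v)(q-p)$. Since $\int(q-p)\,d\mu=0$,
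\begin{align*}
\int g(\varphi_w)m_w\,d\mu
&\le\int g(\varphi_v)m_w\,d\mu\\
&=\int g(\varphi_v)m_v\,d\mu+(\delta_w-\delta_v)\int\{g(\varphi_v)-g(\delta_v)\}(q-p)\,d\mu.
\end{align*}
As $v$ is finite, $\varphi_v\ge\delta_v$ where $q>p$, and $\varphi_v\le\delta_v$ where $q<p$. The last integrand is therefore nonpositive. So $Pf$ is nonincreasing in its first coordinate, and by symmetry in all of them.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:M}]
There are finitely many sets $S$, so $Mf$ is bounded and Borel. It is symmetric, because relabeling the coordinates relabels the feasible sets. If $y\le z$ coordinatewise, then every $S$ feasible for $z$ is feasible for $y$ and satisfies $f(y[S])\ge f(z[S])$. Thus $Mf(y)\ge Mf(z)$, and $Mf\in\CC$.

For the second claim, relabel so that $z_1\le\dots\le z_K$ and $G(z)=\{1,\dots,n\}$. Let $S=\{l_1<\dots<l_j\}$ be feasible. Since $z_i\le z_{l_i}$ for $i\le j$, the set $\{1,\dots,j\}$ is also feasible, so $j\le n$. By the symmetry and monotonicity of $f$,
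\[
f(z[S])=f(z_{l_1},\dots,z_{l_j},\infty,\dots,\infty)\le f(z_1,\dots,z_n,\infty,\dots,\infty)=f(z[G(z)]).
\]
As $G(z)$ is itself feasible, it attains the maximum.
\end{proof}

\begin{remark}\label{rem:credit}
Three elementary facts used above also appear in \citet{cl}: the posterior recursion (their Lemmas~F.7 and~F.8, in the arXiv numbering), the sign argument for a single stream (F.6 and~F.9), and the sorting step (F.4). The functions in $\CC$ correspond to the decreasing functions for their partial order. What differs is the passage from these facts to the theorem. The operator $M$ and the chain \eqref{eq:chain} replace the topology of the ordered space, the transition densities of the order statistics, the separate monotonicity lemma for the selection map, both coupling propositions, and the induction over switching procedures.
\end{remark}

\section{Proof of Theorems~\ref{thm:more} and~\ref{thm:general}}

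\begin{proof}[Proof of Theorem~\ref{thm:more}]
For the first statement, $f(z)=\sum_{k:z_k<\infty}(1-z_k)$ belongs to $\CC$. Conditioning the $s$th term of $\mathrm{RL}_t$ on $\fil_s$ gives $\expe\,\mathrm{RL}_t(\TT)=\sum_{s\le t}\expe f(Z_s)$. Also $\mathrm{CD}_t(\TT)=K-N(Z_t)$. Now apply Theorem~\ref{thm:compare}.

For the second, start the induction at $t=r$, where $Z_r=Z_r^{(r)}$. From time $r$ on, the filtrations of both procedures contain $\fil_r$, and $\TT^{(r)}$ selects by $G$. So \eqref{eq:chain} holds with $\expe(\,\cdot\mid\fil_r)$ in place of $\expe$ and $\TT^{(r)}$ in place of $\TT^*$.

For the third, every set chosen by $\TT^{(r)}$ is feasible, so $\TT^{(r)}\in\adset$. The two procedures agree up to time $r$, so the second statement with $f=N$ gives $\expe\,\uti_t(\TT)\le\expe\,\uti_t(\TT^{(r)})$ for all $\TT\in\adset$ and all $r,t$. Using $r+1$ in place of $r$ gives the first inequality. Using $\TT^{(r+1)}$ in place of $\TT$ gives the second, because switching $\TT^{(r+1)}$ at time $r$ produces $\TT^{(r)}$. The last inequality is Theorem~\ref{thm:main}.
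\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $\theta_t=\prob(\tau_1=t\mid\tau_1\ge t)$, with $\theta_t=1$ if $\prob(\tau_1\ge t)=0$. Define $P_t$ as $P$, with $(\theta_t,p_{t+1},q_{t+1})$ in place of $(\theta,p,q)$. The proofs of Lemmas~\ref{lem:bayes} and~\ref{lem:P} apply to $P_t$ unchanged, since they use only that $\theta_t\in[0,1]$ is the hazard at time $t$.

Define $M_t$ as $M$, with feasibility at time $t$. The proof of Lemma~\ref{lem:M} uses only that feasibility is a Borel condition, holds for the empty set, and is preserved by relabeling and by lowering coordinates. The assumptions on $\rho_t$ ensure all of this. Hence \eqref{eq:chain} holds with $P_t$ and $M_t$, and Theorems~\ref{thm:main}--\ref{thm:more} follow as before.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Ahmad and Liu(2009)]{ahmad}
Ahmad, S.~H.~A. and Liu, M. (2009). Multi-channel opportunistic access: A case of restless bandits with multiple plays. arXiv:0910.1954.

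\bibitem[Albright(1979)]{albright}
Albright, S.~C. (1979). Structural results for partially observable Markov decision processes. \emph{Operations Research}, 27:1041--1053.

\bibitem[Chen, Lee and Li(2020)]{cll}
Chen, Y., Lee, Y.-H., and Li, X. (2020). Item quality control in educational testing: Change point model, compound risk, and sequential detection. arXiv:2008.10104.

\bibitem[Chen and Li(2023)]{cl}
Chen, Y. and Li, X. (2023). Compound sequential change-point detection in parallel data streams. \emph{Statistica Sinica}, 33:453--474. arXiv:1909.05903.

\bibitem[Chen, Zhang and Poor(2020)]{czp}
Chen, J., Zhang, W., and Poor, H.~V. (2020). A false discovery rate oriented approach to parallel sequential change detection problems. \emph{IEEE Transactions on Signal Processing}, 68:1823--1836.

\bibitem[Daley(1968)]{daley}
Daley, D.~J. (1968). Stochastically monotone Markov chains. \emph{Zeitschrift f\"ur Wahrscheinlichkeitstheorie und verwandte Gebiete}, 10:305--317.

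\bibitem[Halme and Koivunen(2026)]{halme}
Halme, T. and Koivunen, V. (2026). Multi-stream quickest change detection: Foundations and recent advances. arXiv:2604.18008.

\bibitem[Lovejoy(1987)]{lovejoy}
Lovejoy, W.~S. (1987). Some monotonicity results for partially observed Markov decision processes. \emph{Operations Research}, 35:736--743.

\bibitem[Lu, Chen and Li(2022)]{lcl}
Lu, Z., Chen, Y., and Li, X. (2022). Optimal parallel sequential change detection under generalized performance measures. \emph{IEEE Transactions on Signal Processing}, 70:5967--5981. arXiv:2206.08435.

\bibitem[Page(1954)]{page}
Page, E.~S. (1954). Continuous inspection schemes. \emph{Biometrika}, 41:100--115.

\bibitem[Shiryaev(1963)]{shiryaev}
Shiryaev, A.~N. (1963). On optimum methods in quickest detection problems. \emph{Theory of Probability and Its Applications}, 8:22--46.

\bibitem[Smith and McCardle(2002)]{smith}
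Smith, J.~E. and McCardle, K.~F. (2002). Structural properties of stochastic dynamic programs. \emph{Operations Research}, 50:796--809.

\bibitem[Stokey and Lucas(1989)]{stokey}
Stokey, N.~L. and Lucas, R.~E., with Prescott, E.~C. (1989). \emph{Recursive Methods in Economic Dynamics}. Harvard University Press.

\bibitem[Strassen(1965)]{strassen}
Strassen, V. (1965). The existence of probability measures with given marginals. \emph{Annals of Mathematical Statistics}, 36:423--439.

\bibitem[Sun and Cai(2007)]{suncai}
Sun, W. and Cai, T.~T. (2007). Oracle and adaptive compound decision rules for false discovery rate control. \emph{Journal of the American Statistical Association}, 102:901--912.

\end{thebibliography}

\end{document}
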